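# CMC time functions without barriers or spatial compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerhardt proved that a future end of a spacetime is foliated by constant mean curvature (CMC) hypersurfaces if the Cauchy hypersurfaces are compact, the timelike Ricci curvature is bounded below, and there are barriers whose mean curvature tends to infinity. We show that neither compactness nor the sequence of barriers is needed. Under the hypotheses of Hawking's singularity theorem alone, the whole future of the given Cauchy hypersurface carries a canonical CMC time function, given by a min–max formula. The mean curvature threshold is sharp. In general the leaves cannot be Cauchy hypersurfaces, but they are when barriers exist. In the presence of barriers we also allow Ricci curvature unbounded below.

## 1. Known and new results

Let $N$ be a smooth, connected, globally hyperbolic spacetime of dimension $n+1\ge3$, with Lorentzian distance $d$. A *slice* is a smooth spacelike Cauchy hypersurface. It need not be compact or complete.

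A spacelike hypersurface with future unit normal $\nu$ has mean curvature $H=-\operatorname{div}\nu$, so $H>0$ means contraction, as in [G3]. Our curvature condition is
$$\operatorname{Ric}(v,v)\ge-\Lambda\quad\text{for all unit timelike }v,\tag{R}$$
where $\Lambda\ge0$. Put
$$\lambda=\sqrt{n\Lambda},\qquad T(c)=\int_c^\infty\frac{n\,dz}{z^2-\lambda^2}\quad(c>\lambda).$$
Thus $T$ is a decreasing bijection $(\lambda,\infty)\to(0,\infty)$.

A *CMC time function* on an open set is a continuous function, strictly increasing along future directed causal curves, whose level set at each value $c$ is a smooth spacelike hypersurface with $H\equiv c$. We do not require the level sets to be Cauchy hypersurfaces.

### Previous results

Gerhardt [G3, Theorem 1.1], extending the case $\Lambda=0$ in [G1], assumed that the slices are compact, that (R) holds in a future end, and that there are slices $S_k$ running into that end with $\min H_{S_k}\to\infty$. He proved that a smaller future end has a smooth CMC time function whose level sets are slices.

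To my knowledge, later general results keep spatial compactness or assume constant curvature.

- Andersson, Barbot, Béguin and Zeghib [ABBZ] construct weak barriers, and from them CMC time functions, in spatially compact spacetimes of constant curvature.
- Galloway and Ling [GL] treat compact slices with barriers in the support sense. They replace one barrier by timelike completeness in the expanding direction.
- Bonsante, Seppi and Smillie [BSS] and Trebeschi [Tr] obtain unique analytic foliations with noncompact leaves, for domains in Minkowski and anti-de Sitter space respectively.

A single slice with $\inf H>\lambda$ forces future timelike incompleteness (Hawking; see [AG] for $\Lambda>0$). We prove that it also forces a CMC foliation.

### New results

Fix a slice $\Sigma$ and put $U=I^+(\Sigma)$. A *cap* is a smooth embedded spacelike hypersurface $\mathcal C\subset U$, without boundary, which is closed in $U$ and relatively compact in $N$. Thus $\overline{\mathcal C}\setminus\mathcal C\subset\Sigma$. In the spirit of Perron's method, define
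$$\tau(x)=\inf\Big\{\sup_{\mathcal C}H:\ \mathcal C\text{ is a cap and }x\in I^-(\mathcal C)\Big\},\qquad x\in U.\tag{1}$$
Write $V=\{\tau>\lambda\}$ and $M_c=\{\tau=c\}$.

**Theorem 1.** *Assume (R). If $\inf H_\Sigma>\lambda$, then $\tau$ is a locally Lipschitz CMC time function on all of $I^+(\Sigma)$.*

*More precisely, the following hold for every slice $\Sigma$ and every $c>\lambda$.*

*(a) If $S\subset J^+(\Sigma)$ is a slice with $H_S\ge a>\lambda$, then $\tau\ge a$ on $J^+(S)\cap U$. In particular, $V=U$ if $\inf H_\Sigma>\lambda$.*

*(b) $V$ is open and $\tau$ is a locally Lipschitz CMC time function on $V$. The leaves $M_c$ are acausal and closed in $U$.*

*(c) $d(x,y)\le T(\tau(x))-T(\tau(y))$ for all $x\ll y$ in $V$.*

*(d) If $H_\Sigma<c$ everywhere and some slice $S\subset J^+(\Sigma)$ has $\inf H_S>c$, then $M_c$ is a slice.*

*(e) If $M_c$ is compact, then $\tau$ is smooth with timelike gradient near $M_c$.*

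*(f) Suppose $\Sigma$ is compact, and let $\tau'$ be defined from another slice $\Sigma'$. Put $c_0=\max(\lambda,\max H_\Sigma,\max H_{\Sigma'})$. Then $\max(\tau,c_0)=\max(\tau',c_0)$ wherever both are defined.*

The first consequence extends Gerhardt's foliation by slices to arbitrary spatial topology, with no assumption on the geometry at spatial infinity.

**Corollary 2.** *Under (R), the following are equivalent.*

*(i) There are a slice $\Sigma$ with $\sup H_\Sigma<\infty$ and slices $S_k\subset J^+(\Sigma)$ with $\inf H_{S_k}\to\infty$.*

*(ii) The future of some slice has a CMC time function with range $(c_0,\infty)$ whose level sets are slices.*

*The time function can be taken locally Lipschitz, and smooth with timelike gradient if the slices are compact.*

Applied to a spatially compact future end, this is [G3, Theorem 1.1]. The Ricci bound can also be allowed to degenerate.

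**Corollary 3.** *Do not assume (R). Let $\Sigma=S_0,S_1,\dots$ be slices with $S_{k+1}\subset I^+(S_k)$ and $\bigcup_k I^-(S_k)=N$. Suppose that $H_{S_k}\ge h_k$, where $h_k$ increases to $\infty$, and that $\operatorname{Ric}(v,v)\ge-\Lambda_k$ for unit timelike $v$ on $J^-(S_{k+1})$, where $\Lambda_k\ge0$ and $\sqrt{n\Lambda_k}<h_k$.*

*Then $\tau$ is a locally Lipschitz CMC time function on $U$, smooth near compact leaves. For $c>\sup H_\Sigma$, the leaf $M_c$ is a slice.*

Finally, the threshold $\lambda$ is sharp, and for compact $\Sigma$ the borderline case can be decided completely.

**Corollary 4.** *Assume (R), and let $\Sigma$ be compact with $H_\Sigma\ge\lambda$. Then $U$ has a CMC time function if and only if no future Gaussian collar of $\Sigma$ has the metric $-ds^2+e^{-2\lambda s/n}g_\Sigma$.*

Section 7 shows that the leaves in Theorem 1 cannot always be slices and that $\tau$ need not be $C^1$.

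## 2. Tools

We use standard causality theory [ON]. In particular, $d$ is continuous and is realized by causal geodesics, and $J^-(K)\cap J^+(S)$ is compact when $K$ is compact and $S$ is a slice. We also use interior elliptic regularity [GT] and the following two theorems.

**Splitting theorem** [BS1, BS2]. Every globally hyperbolic spacetime has a slice. Given a slice $\Sigma$, one can write
$$N=\mathbb R\times\Sigma,\qquad g=-\beta\,dt^2+g_t,$$
where $\Sigma=\{t=0\}$ and all level sets of $t$ are slices.

We fix this splitting and write points as $(t,\xi)$. A spacelike graph over $\Omega\subset\Sigma$ is acausal within $\mathbb R\times\Omega$, because future directed causal curves cross it only upwards.

**Existence theorem** ([G1, §6], [G2, Theorem 2.2]). In a globally hyperbolic spacetime, let $S_-$ and $S_+\subset I^+(S_-)$ be compact slices. Let $f$ be smooth, with $H_{S_-}\le f$ on $S_-$ and $H_{S_+}\ge f$ on $S_+$. Then there is a slice between them with $H=f$. No curvature condition is needed.

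The *tangency principle* says that if $S'$ touches $S$ at $x$ from the future, then $H_{S'}(x)\le H_S(x)$.

The next lemma is a quantitative form of the classical argument of Brill and Flaherty [BF]; compare [G3, Lemma 3.1].

**Lemma 5.** *Let $\gamma:[0,\ell]\to N$ be a future directed unit speed timelike geodesic that maximizes length from a spacelike hypersurface $S$ to a spacelike hypersurface $S'$. Suppose (R) holds along $\gamma$, $H_S(\gamma(0))\ge a>\lambda$, and $H_{S'}(\gamma(\ell))\le b$. Then $b>a$ and $\ell\le T(a)-T(b)$.*

*Proof.* Sum the second variation of length over the fields $\psi E_i$, where $E_i$ is a parallel orthonormal frame of $\dot\gamma^\perp$. This gives
$$0\ge-\int_0^\ell(\Lambda\psi^2+n\psi'^2)\,ds+a\psi(0)^2-b\psi(\ell)^2.$$
Take $a'\in(\lambda,a]$ with $T(a')>\ell$, and define $z$ by $T(z(s))=T(a')-s$. Then $z'=z^2/n-\Lambda$. For $\psi=\exp(-\int_0^s z/n)$ we have $(z\psi^2)'=-\Lambda\psi^2-n\psi'^2$. Hence $b\ge z(\ell)>\lambda$, and $T(b)\le T(a')-\ell$.

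If $T(a)\le\ell$, letting $T(a')\downarrow\ell$ contradicts $T(b)>0$. So we may take $a'=a$. ∎

The following is a case of Bartnik's interior estimate [B]. We include his argument in the form needed here.

**Lemma 6.** *Let $u$ be continuous near $\xi_0$ with acausal graph, and let $L>0$. For every sufficiently small closed ball $B$ about $\xi_0$, there are $\varepsilon>0$ and a smaller ball $B'$ about $\xi_0$ with the following property. The spacelike graphs $w$ over $B$ with $|w-u|<\varepsilon$ and constant mean curvature in $[-L,L]$ are uniformly spacelike over $B'$ and bounded in every $C^k(B')$.*

*Proof.* Let $x=(u(\xi_0),\xi_0)$. Take $B$ so that the graph of $u|_B$ lies in a small convex normal neighbourhood $W$ of $x$. By acausality, there is $q\in W$ slightly to the future of $x$ such that $J^-(q)$ misses the graph of $u|_{\partial B}$. For small $\varepsilon$ it also misses the graph of $w|_{\partial B}$.

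Let $\rho$ be the local Lorentzian distance to $q$, and put $\varphi=\rho-\rho(x)/2$. On $M=\operatorname{graph}w$, the set $\{\varphi\ge0\}$ is compact and misses $\partial M$. It lies in a fixed compact set on which $\rho$ is smooth, with future unit timelike gradient $X$.

Put $v=-\langle X,\nu\rangle\ge1$. In a fixed auxiliary Riemannian metric, $\nu$ and the unit tangent vectors of $M$ have norm $O(v)$. Let $A$ be the second fundamental form and $\mu$ its eigenvalue of largest modulus. Since $H$ is constant, the Gauss, Weingarten and Codazzi formulas give, on $M$,
$$|\nabla\varphi|^2=v^2-1,\qquad|\Delta\varphi|\le Cv^2,$$
$$|\nabla v|\le|\mu|v+Cv^2,\qquad\Delta v\ge|A|^2v-C(|A|v^2+v^3).$$
By Cauchy–Schwarz, $|A|^2\ge(1+\frac1n)\mu^2-H^2$. Young's inequality now yields
$$\Delta\log v\ge\tfrac1{2n}|\nabla\log v|^2-Cv^2.$$

At a maximum of $\varphi^mv$ on $\{\varphi\ge0\}$, we have $\nabla\log v=-m\nabla\varphi/\varphi$ and $\Delta\log(\varphi^mv)\le0$. Since $\varphi$ is bounded, it follows that
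$$\Big(\frac{m^2}{2n}-m\Big)(v^2-1)\le C(1+m)v^2,$$
with $C$ independent of $m$ and $w$. For a fixed large $m$, this forces $v\le2$ at the maximum. Thus $\varphi^mv\le C$ on $\{\varphi\ge0\}$, and $v$ is uniformly bounded near $x$.

The equation is then uniformly elliptic near $\xi_0$. Interior $C^{1,\alpha}$ and Schauder estimates finish the proof. ∎

## 3. Approximate leaves

Let $D_j$ be compact sets whose interiors increase to $\Sigma$, with $D_j=\Sigma$ if $\Sigma$ is compact. Put $K_j=[-1,j]\times D_j$. We have no barriers for the equation $H=c$, so we change the equation in the past of $\Sigma$ and outside $K_j$. The signs of these two changes are what matters.

**Lemma 7.** *For every $c$ and $j$, there are a compact domain $\Omega_j\subset\Sigma$ containing $D_j$ in its interior and a smooth function $u_j^c$ on $\Omega_j$, with spacelike graph $\Gamma_j^c$, such that:*

1. *$u_j^c\ge-1/j$;*
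2. *$H\ge c$ on $\Gamma_j^c\cap K_j$;*
3. *$\Gamma_j^c\cap U$ is a cap, possibly empty, with $H\le c$.*

*Moreover, $\tau<\infty$ on $U$.*

*Proof.* Choose a compact connected smooth domain $\Omega=\Omega_j$ whose interior contains $J^-(K_j)\cap\Sigma$. Put $Z=\{0\}\times\partial\Omega$, which is empty if $\Sigma$ is compact.

The closed past set $\{t\le-1/j\}\cup J^-(K_j)$ and the closed future set $J^+(Z)$ are disjoint. The complement $N'$ of their union is open and causally convex. Every inextendible timelike curve meets $N'$ in a nonempty interval. Hence $N'$ is connected and globally hyperbolic, and a slice of $N'$ is a slice of $N$. Such a slice is the graph of a smooth function $\bar u$ with
$$\bar u>-1/j,\qquad\bar u>j\text{ on }D_j,\qquad\bar u<0\text{ on }\partial\Omega.$$
The part of the graph of $\bar u|_\Omega$ in $U$ is a cap with bounded mean curvature, and $K_j$ lies in its past. Since $j$ is arbitrary, $\tau<\infty$.

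Embed a neighbourhood of $\Omega$ in a closed connected manifold $\hat\Sigma$, by doubling a slightly larger domain if $\Sigma$ is noncompact. Extend $\beta>0$ and $g_t$ to $\mathbb R\times\hat\Sigma$, and extend $\bar u>-1/j$ to $\hat\Sigma$, without changing them near $\Omega$. Enlarging $g_t$ away from $\Omega$ makes the whole graph of $\bar u$ spacelike. The resulting spacetime is globally hyperbolic, with compact slices $S_-=\{t=-1/j\}$ and $S_+=\operatorname{graph}\bar u$.

Choose smooth cutoffs $\chi_\pm\ge0$, equal to $1$ on $S_\pm$, with
$$\operatorname{supp}\chi_-\subset\{t<0\}\setminus S_+,\qquad\operatorname{supp}\chi_+\cap(K_j\cup S_-)=\emptyset.$$
For large $R$, the slices $S_\pm$ are barriers for $f=c+R(\chi_--\chi_+)$. The existence theorem gives a spacelike graph with $H=f$ and $-1/j\le u\le\bar u$.

Let $u_j^c=u|_\Omega$. The claims follow because $f\ge c$ on $K_j$, $f\le c$ on $\{t\ge0\}$, and $u<0$ on $\partial\Omega$. ∎

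The auxiliary spacetime need not satisfy (R). It is not used again, and all comparisons below take place in $N$.

## 4. Comparison: parts (a), (c) and (f)

Assume (R) in this section and the next. By (1), the sets $\{\tau<c\}$ are open, and $\tau$ is nondecreasing along future directed causal curves. By Lemma 7,
$$\xi\in\Omega_j,\quad0<t<u_j^c(\xi)\quad\Longrightarrow\quad\tau(t,\xi)\le c.\tag{2}$$

**Proof of (a).** Let $x\in J^+(S)\cap I^-(\mathcal C)$ for a cap $\mathcal C$. The distance from $S$ to $\overline{\mathcal C}$ is positive. It is attained because $S\cap J^-(\overline{\mathcal C})$ is compact. A maximizing geodesic ends in $I^+(S)\subset U$, hence on $\mathcal C$. Lemma 5 gives $\sup_{\mathcal C}H>a$. ∎

The key step is a converse to (2).

**Lemma 8.** *Let $\lambda<a\le b$, and let $x=(t,\xi)\ll y$ be points of $U$ with*
$$\tau(y)<b,\qquad d(x,y)>T(a)-T(b).$$
*Then $t<u_j^a(\xi)$ for all large $j$. In particular, $\tau(x)\le a$.*

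*Proof.* Choose a cap $\mathcal C$ with $H\le b$ and $y\in I^-(\mathcal C)$. The compact set $Q=J^-(\overline{\mathcal C})\cap\{t\ge-1\}$ lies in $K_j$ for large $j$.

Suppose $t\ge u_j^a(\xi)$ for such a $j$. Then a maximizing geodesic from $\Gamma_j^a$ to $\overline{\mathcal C}$ has length $\ell\ge d(x,y)>0$. It lies in $Q$, so it starts at an interior point of $\Gamma_j^a$ where $H\ge a$.

If it ended on $\Sigma$, it would lie in $\{-1/j\le t\le0\}$, and then $\ell\le j^{-1}\max_Q\sqrt\beta$. This is impossible for large $j$. So it ends on $\mathcal C$, and Lemma 5 gives $d(x,y)\le T(a)-T(b)$, a contradiction. ∎

**Proof of (c).** If $\lambda<a<\tau(x)$ and $b>\tau(y)$, Lemma 8 forces $d(x,y)\le T(a)-T(b)$. Let $a\uparrow\tau(x)$ and $b\downarrow\tau(y)$. ∎

In particular, $\tau$ is strictly increasing along future directed timelike curves in $V$.

**Proof of (f).** Let $x$ lie in both domains, and let $c>\max(c_0,\tau'(x))$. Choose a cap $\mathcal C'$ for $\Sigma'$ with $H\le c$ and $x\in I^-(\mathcal C')$. The set $\mathcal C'\cup\Sigma'$ is compact, so it lies in $\{t<j\}$ for large $j$.

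If $x$ were on or above $\Gamma_j^c$, there would be a maximizing timelike geodesic from $\Gamma_j^c$ to $\mathcal C'\cup\Sigma'$. It would start where $H\ge c$ and end on a hypersurface with $H\le c$, contradicting Lemma 5. Hence $\tau(x)\le c$ by (2). Now exchange the roles of the two slices. ∎

## 5. The leaves: parts (b), (d) and (e)

Fix $c>\lambda$, write $u_j=u_j^c$ and $\Gamma_j=\Gamma_j^c$, and define
$$u_c(\xi)=\sup\big(\{0\}\cup\{t>0:\tau(t,\xi)<c\}\big)\in[0,\infty].$$
Then
$$P_c:=\{t<u_c(\xi)\}=I^-\big(\Sigma\cup\{\tau<c\}\big)$$
is an open past set. Its boundary $G_c$ is the graph of $u_c$ over $\{u_c<\infty\}$. As the boundary of a past set, $G_c$ is closed and achronal, and it contains every causal curve whose endpoints lie on it.

### Step 1. The approximate leaves converge to $G_c$

Let $0<t<u_c(\xi)$. Lemma 8, with $a=b=c$ and $y$ slightly above $(t,\xi)$, gives $u_j(\xi)>t$ for large $j$.

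If instead $t>u_c(\xi)$, strict monotonicity gives $\tau(t,\xi)>c$. Then $u_j(\xi)\le t$ by (2). Since $u_j\ge-1/j$, we conclude that $u_j\to u_c$ pointwise.

Spacelike graphs have uniformly bounded slope in any compact subset of $N$. Hence, near any point where $u_c$ is finite, the $u_j$ are uniformly Lipschitz and converge uniformly.

### Step 2. $G_c$ is acausal

We use a one-sided version of the anti-peeling argument of Bartnik and Simon [BaS]; see also [B]. Only the inequality $H\ge0$ is needed, so the argument applies even where $G_c$ meets $\Sigma$.

Suppose two distinct points of $G_c$ are causally related. They are joined by a null geodesic segment in $G_c$. Its past extension eventually enters $\{t<0\}$, which misses $G_c$. The part of the extended segment in $G_c$ therefore has a past endpoint $y$.

Let $x$ be an interior point of this segment, and write $[y,x]$ for the portion from $y$ to $x$. By achronality, any causal curve from $G_c$ to $x$ must join the continuation of the segment as an unbroken null geodesic. Hence
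$$J^-(x)\cap G_c=[y,x].\tag{3}$$

Take a small convex normal neighbourhood $W\subset\{t>-1\}$ of $y$, relatively compact in a larger one. Let $E$ be a future unit timelike vector field. For $p,z\in W$, put
$$\sigma_p(z)=\langle\exp_p^{-1}z,\exp_p^{-1}z\rangle,\qquad s_p(z)=\langle E_p,\exp_p^{-1}z\rangle.$$
In this step $\nabla$ is the spacetime gradient. The Gauss lemma gives
$$\langle\nabla\sigma_p,\nabla\sigma_p\rangle=4\sigma_p,\qquad\langle\nabla\sigma_p,\nabla s_p\rangle=2s_p.\tag{4}$$
The derivatives of these functions are bounded uniformly in $p$. If $W$ is small, $\nabla s_p$ is future timelike. Fix an integer $m\ge3$ with $m\ge\Box\sigma_p$ on $W$ for all $p\in W$.

Choose a closed ball $B$ about the projection of $y$ such that $u_j\to u_c$ uniformly on $B$ and the graph of $u_c|_B$ lies in $W$. Take $x$ so close to $y$ that $[y,x]$ lies over the interior of $B$. Let $x_j,y_j\in\Gamma_j$ have the same projections as $x,y$. With $\sigma=\sigma_{x_j}$ and $s=s_{x_j}$, set
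$$\kappa_j=\inf\{\sigma(z)/s(z)^m:\ z\in\operatorname{graph}(u_j|_B),\ s(z)>0\}.$$

For large $j$ we have $W\subset K_j$, so $\sigma>0$ on this graph except at $x_j$. Near $x_j$ on the graph, $\sigma$ is comparable to the squared distance from $x_j$. Since $m\ge3$, the ratio tends to infinity as $s\to0$. Thus $\kappa_j$ is positive and is attained at some point $z_j$.

Testing at $y_j$ shows that $\kappa_j\to0$, because $\sigma_x(y)=0<s_x(y)$. By (3), $\sigma_x>0$ on the compact set $\operatorname{graph}(u_c|_{\partial B})\cap\{s_x\ge0\}$. So $z_j$ lies over the interior of $B$ for large $j$.

The restriction of $F=\sigma-\kappa_js^m$ to $\Gamma_j$ therefore has a local minimum, equal to $0$, at $z_j$. Put $e=\kappa_js(z_j)^{m-2}$, which tends to $0$. By (4),
$$\langle\nabla F,\nabla F\rangle=4\sigma-4m\kappa_js^m+m^2\kappa_j^2s^{2m-2}\langle\nabla s,\nabla s\rangle.$$
At $z_j$ we have $\sigma=es^2$, $\nabla F(\sigma)=(4-2m)es^2$ and $\nabla F(s)=2s(1+O(e))$. Using $\operatorname{Hess}F(\nabla F,\nabla F)=\frac12\nabla F\langle\nabla F,\nabla F\rangle$, we obtain at $z_j$, with uniform error terms,
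$$\begin{aligned}
\langle\nabla F,\nabla F\rangle&=-4(m-1)es^2(1+O(e)),\\
\operatorname{Hess}F(\nabla F,\nabla F)&=-4(m-1)(m+2)es^2(1+O(e)),\\
\Box F&=\Box\sigma+O(e).
\end{aligned}$$

The vector $\nabla F$ is normal to $\Gamma_j$ at $z_j$. It is past directed because $\langle\nabla F,\nabla s\rangle>0$, so $\nu(F)>0$. Since $H\ge c>0$ at $z_j$,
$$0\le\Delta_{\Gamma_j}F=\Box F+\operatorname{Hess}F(\nu,\nu)-H\nu(F)\le m-(m+2)+O(e).$$
This is false for large $j$. Hence $G_c$ is acausal.

### Step 3. $\tau$ is a CMC time function on $V$

On any compact subset of $U$, the graphs $\Gamma_j$ have $H=c$ for large $j$. Steps 1 and 2 and Lemma 6 show that $G_c\cap U$ is a smooth spacelike hypersurface with $H=c$.

We claim that $M_c=G_c\cap U$. If $\tau(t,\xi)=c$, strict monotonicity gives $t=u_c(\xi)$.

Conversely, let $x\in G_c\cap U$. Since $x\notin P_c$, we have $c':=\tau(x)\ge c$. By the inclusion just proved, $x\in G_{c'}$. As $u_{c'}\ge u_c$, the hypersurface $G_{c'}$ touches $G_c$ from the future at $x$. The tangency principle gives $c'\le c$, which proves the claim.

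It follows that $\{\tau>c\}=U\setminus\overline{P_c}$ is open for every $c>\lambda$. So $V$ is open and $\tau$ is continuous on $V$. Its level sets are acausal and it is nondecreasing along future directed causal curves. It is therefore strictly increasing along them.

### Step 4. $\tau$ is locally Lipschitz on $V$

Let $(t_0,\xi_0)\in M_c$. By continuity and strict monotonicity of $\tau$, we have $u_a\to u_c$ uniformly near $\xi_0$ as $a\to c$. By Lemma 6, the convergence is smooth on a coordinate ball $B_r(\xi_0)$.

For $a<b$ close to $c$, the difference $w=u_b-u_a\ge0$ therefore solves
$$-\alpha^{ik}w_{ik}+\gamma^iw_i+\eta w=b-a.$$
The coefficients are uniformly bounded and $(\alpha^{ik})$ is uniformly positive definite. Replacing $\eta$ by a constant $\eta_0\ge|\eta|$ makes $w$ a supersolution.

For a small $\delta>0$ independent of $a$ and $b$, the function $\delta(b-a)(r^2-|\xi-\xi_0|^2)$ is a subsolution of the modified equation. The maximum principle gives
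$$b-a\le C(u_b-u_a)\quad\text{on }B_{r/2}(\xi_0).$$
So for points $(t,\xi)\in M_a$ and $(t',\xi')\in M_b$ near $(t_0,\xi_0)$,
$$b-a\le C\big(t'-u_a(\xi')\big)\le C'\big(|t'-t|+|\xi'-\xi|\big).$$
This completes the proof of (b). ∎

**Proof of (d).** Push $\Sigma$ slightly into the future by a compactly supported bump function. The part of the result in $U$ is a cap with $\sup H<c$. Hence $\tau<c$ on the part of $U$ in some neighbourhood of $\Sigma$. By (a), $\tau>c$ on $I^+(S)$.

The sets $\{\tau<c\}$ and $\{\tau>c\}$ are open, so every inextendible timelike curve meets $M_c$. Since $M_c$ is acausal, it is a slice. ∎

**Proof of (e).** A nonempty compact $M_c$ projects onto an open and compact subset of $\Sigma$. It is therefore a graph over all of $\Sigma$, and a slice. We now argue as in [G3]. The linearized mean curvature operator
$$\mathcal L=-\Delta+|A|^2+\operatorname{Ric}(\nu,\nu)\tag{5}$$
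has potential at least $(c^2-\lambda^2)/n>0$. The implicit function theorem gives a smooth family of compact slices $S_a$ with $H=a$, for $a$ near $c$, and $S_c=M_c$. Their normal velocity at $a=c$ is $\mathcal L^{-1}1>0$, so they smoothly foliate a neighbourhood of $M_c$.

Each $S_a$ is a cap, so $\tau\le a$ on $S_a$ by (1) and continuity. Part (a) gives $\tau\ge a$ on $S_a$. Thus $\tau$ is the parameter of this smooth foliation. ∎

Theorem 1 is proved.

## 6. Proofs of the corollaries

**Proof of Corollary 2.** Assume (i), and take $c_0>\max(\lambda,\sup H_\Sigma)$. By (d), every $M_c$ with $c\ge c_0$ is a slice, and $\{\tau>c_0\}=I^+(M_{c_0})$. Parts (b) and (e) give (ii) with the stated regularity. Conversely, the leaves in (ii) supply the slices in (i). ∎

**Proof of Corollary 3.** We first show that a cap $\mathcal C$ meeting $I^+(S_k)$ has $\sup_{\mathcal C}H>h_k$. By compactness, there is a largest $i\ge k$ such that $\mathcal C$ meets $I^+(S_i)$. A maximizing geodesic from $S_i$ to $\overline{\mathcal C}$ ends on $\mathcal C$ and lies in $J^-(S_{i+1})$. Lemma 5, with $\Lambda_i$, gives $\sup_{\mathcal C}H>h_i\ge h_k$. In particular, $\tau\ge h_k$ on $J^+(S_k)\cap U$.

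By this and the tangency principle, every cap with $\sup H<h_{k+1}$ has its closure in $N_k=I^-(S_{k+1})$. Let $\tau_k$ be the function (1) for the spacetime $N_k$ and the slice $\Sigma$. Then $\tau=\tau_k$ on the open set $\{\tau<h_{k+1}\}\subset N_k$.

By Theorem 1 applied to $N_k$, the set $\{\sqrt{n\Lambda_k}<\tau<h_{k+1}\}$ is open. On it, $\tau$ is a locally Lipschitz CMC time function, smooth near compact leaves. These sets cover $U$, because $\tau\ge h_0$ and $\sqrt{n\Lambda_k}<h_k$. The proof of (d) applies unchanged. ∎

These hypotheses do allow Ricci curvature unbounded below. For $-dt^2+|t|^{2p}g_{\rm flat}$ with $t<0$ and $p>1$, the level sets of $t$ have $H=np/|t|$, and the infimum of $\operatorname{Ric}(v,v)$ over unit timelike $v$ is $-np(p-1)/t^2$. Take $S_k=\{t=-q^k\}$ with $\sqrt{1-1/p}<q<1$.

**Proof of Corollary 4.** Let $\Sigma_s$, for $0\le s<s_0$, be the Gaussian slices. Along the normal geodesics,
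$$\partial_sH=|A|^2+\operatorname{Ric}(\nu,\nu)\ge(H^2-\lambda^2)/n.\tag{6}$$
Hence $H\ge\lambda$ on every $\Sigma_s$.

Suppose $H\not\equiv\lambda$ on $\Sigma_s$ for a sequence $s\downarrow0$. On these slices the potential in (5) is nonnegative and not identically zero, so $\mathcal L$ is invertible. A small deformation with normal velocity $\mathcal L^{-1}1$ gives a slice in $U$ with $\min H>\lambda$; compare [GL]. The futures of these slices cover $U$. By (a) and (b), $\tau$ is a CMC time function on $U$.

Otherwise $H\equiv\lambda$ on a collar. Equality in (6) makes the slices umbilic, so the metric there is $-ds^2+e^{-2\lambda s/n}g_\Sigma$.

Finally, suppose there is such a collar and $\theta$ is a CMC time function on $U$. At a maximum of $\theta|_{\Sigma_s}$, the level set of $\theta$ touches $\Sigma_s$ from the future, so that maximum is at most $\lambda$. Likewise the minimum is at least $\lambda$. Then $\theta$ is constant on the collar, which is impossible. ∎

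## 7. Sharpness and scope

**Estimate (c) is sharp.** Consider $-dt^2+f(t)^2g_{\rm hyp}$, for $t<0$, over a closed hyperbolic manifold. Take $f=|t|$ if $\Lambda=0$, and $f=k^{-1}\sinh(k|t|)$ with $k=\lambda/n$ otherwise. Then (R) holds, and $\tau$ is the mean curvature of the level sets of $t$. Since $T(\tau)=|t|$, equality holds in (c) along the $t$-lines.

**The leaves cannot always be slices.** Remove $J^+(p)$ from this example, where $p$ lies to the future of $\Sigma=\{t=-1\}$. Theorem 1 still gives a CMC time function on all of $U$. By the tangency principle, every CMC slice is a level set of $t$. So no CMC slice meets the nonempty region $\{t\ge t(p)\}$.

**The function $\tau$ need not be $C^1$, even in a flat spacetime.** Let
$$N=\{(a,b):a,b>0,\ \max(a,b)>1\}\times\mathbb T^{n-1},\qquad g=-da\,db+g_{\rm flat},$$
with $a$ and $b$ decreasing to the future. A branch $(a-a_0)(b-b_0)=r^2$, $a>a_0$, has $H=1/r$. Take $\Sigma=\{ab=4\}$.

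Define $r>0$ by $r^2=ab$ where $ab\ge1$, by
$$r^2=\frac{a(b-1)}{1-a}\qquad\text{where }ab<1,\ b>1,$$
and symmetrically where $ab<1$, $a>1$. The level sets with $r<1$ are arcs of the hyperbola $a(b-1+r^2)=r^2$ through $(1,1)$ and of its mirror image. So $\theta=1/r$ is a CMC time function. We check that $\tau=\theta$ on $U$.

If $x\in U\cap I^-(\mathcal C)$, the maximum of $\theta$ on $\overline{\mathcal C}$ exceeds $\theta(x)>1/2$. It is therefore attained on $\mathcal C$, and the tangency principle gives $\sup_{\mathcal C}H>\theta(x)$. Hence $\tau\ge\theta$.

Conversely, if $0<r'<r(x)$, then $x$ lies in the past of one of the hyperbolas at level $r'$. Translate that entire branch by $(\varepsilon,\varepsilon)$. For small $\varepsilon>0$, its part in $U$ is a cap with $H=1/r'$ that has $x$ in its past. Hence $\tau\le\theta$.

Across $\{ab=1,\ b>1\}$, the derivative $\partial_b(r^2)$ jumps from $a$ to $a/(1-a)$. So $\tau$ is not $C^1$.

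**What is not claimed.** We do not prove that noncompact CMC slices are unique, or that $\tau$ is smooth near noncompact Cauchy leaves. Since our leaves need not be slices, Theorem 1 also does not decide the conjecture of Dilts and Holst [DH] that a maximal cosmological spacetime with a slice whose mean curvature has a fixed sign contains a CMC slice.
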